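# The all-or-nothing transition in sparse linear regression: every sparsity, every noise level, and the critical window

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reeves, Xu and Zadik proved an all-or-nothing transition in binary sparse regression for $k\le p^{1/2-\delta}$ and large signal-to-noise ratio $\gamma$. We prove it for every $k=o(p)$ and every noise level, and we determine the shape of the transition. If $\gamma\sqrt{\log(p/k)}\to\infty$, recovery is all-or-nothing even inside the critical window, and the probability of "all" has a Gaussian profile. If $\gamma\sqrt{\log(p/k)}$ converges, the profile comes from a random-field Curie–Weiss model. For $k\to\infty$ it has a jump exactly when the limit exceeds $2\sqrt\pi$. We also find the detection threshold, which can be smaller than the recovery threshold even when $k\ll\sqrt p$.

## 1. Introduction

Let $S$ be a uniform $k$-subset of $[p]$ and let $\beta=\mathbf 1_S$. We observe $X\in\mathbb R^{n\times p}$ and $Y=X\beta+W$, where the $X_{ij}\sim N(0,1)$, the $W_i\sim N(0,\sigma^2)$ and $S$ are all independent. Put
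$$L=\log\frac pk,\quad M=\binom pk,\quad \gamma=\frac k{\sigma^2},\quad V=\frac{\gamma}{1+\gamma},\quad C=\frac12\log(1+\gamma),\quad n^*=\frac{kL}{C}.$$
Note that $V\le 2C$. Let $S'$ be a sample from the posterior and $J=|S\cap S'|$. The normalized minimum mean squared error is
$$m_n=\frac1k\,\mathbb E\|\beta-\mathbb E[\beta\mid X,Y]\|^2=1-\frac{\mathbb EJ}{k}.$$
It is nonincreasing in $n$.

Let $P$ be the law of $(X,Y)$, let $Q_\lambda$ be the law of $(X,\lambda W)$, and let $Q=Q_{\sqrt{1+\gamma}}$. Weak detection means $\liminf \mathrm{TV}(P,Q)>0$, and strong detection means $\mathrm{TV}(P,Q)\to1$. Limits are taken as $p\to\infty$, and $k,\sigma,n$ may depend on $p$. We write $\Phi$ and $\phi$ for the standard normal distribution function and density.

### Previous results

Following Gamarnik and Zadik [2], Reeves, Xu and Zadik [1] proved two statements for $\gamma$ above a large constant.

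- If $n\le(1-\eta)n^*$ and $k\le p^{1/2-\delta}$, then $m_n\to1$ and $\mathrm{TV}(P,Q)\to0$.
- If $n\ge(1+\eta)n^*$ and $k=o(p)$, then $m_n\to0$. Strong detection holds if also $1+\gamma\le (kL)^{1-\Omega(1)}$.

They left open the case of low signal-to-noise ratio, and both thresholds for $\sqrt p\lesssim k\ll p$.

For i.i.d. priors, the step at $n^*$ was obtained in [3] in the iterated limit $p\to\infty$, then $k/p\to0$. Luneau, Barbier and Macris [4] obtained it in generalized linear models with fixed noise and $k\asymp p^a$, $8/9<a<1$. The formulas in [5] concern $n=O(\sigma^2)$, which is $o(n^*)$. The converse of Scarlett and Cevher [6] rules out almost exact recovery below $n^*$, but not recovery of a small fraction of $S$. The all-or-nothing results in [7, 8] concern other observation models.

The higher-criticism detection boundary [9] was extended to regression with unknown variance in [10], assuming $k\log p=o(n)$. This excludes $n\asymp n^*$ at fixed $\gamma$. The same boundary appears in [11] as a low-degree computational threshold at high signal-to-noise ratio.

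I know of no previous determination of the critical window, apart from the case $k=1$, which is channel coding with an i.i.d. Gaussian codebook [12].

### New results

**Theorem 1 (all or nothing).** For all $n$, $1\le k<p$, $\sigma>0$ and $\eta\in(0,1]$,
$$n\le(1-\eta)n^*\ \Longrightarrow\ m_n\ge1-15e^{-\eta^2L/32},\qquad n\ge(1+\eta)n^*\ \Longrightarrow\ m_n\le15e^{-\eta^2L/32}.$$

Thus $k=o(p)$ is the only hypothesis needed. If $n^*$ is bounded, Theorem 1 leaves at most one value of $n$ undecided. Otherwise the next two theorems describe the transition.

**Theorem 2 (Gaussian window).** Suppose $k=o(p)$, $n^*\to\infty$ and $\gamma\sqrt L\to\infty$.

(a) There is a deterministic $n_c=(1+o(1))n^*$ such that, uniformly in $n$,
$$m_n=\Phi\Big(\frac{C(n_c-n)}{\sqrt{n^*V}}\Big)+o(1),\qquad \mathbb E\Big[\frac Jk\Big(1-\frac Jk\Big)\Big]=o(1).$$

For each $\delta>0$ there is also a constant $\gamma_0(\delta)$ with the following properties.

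(b) If $k\le p^{2/3-\delta}$ and $\gamma\ge\gamma_0$, one may take $n_c=C^{-1}\log M$. Moreover $\min_{\hat\beta}\mathbb P(\hat\beta\ne\beta)=m_n+o(1)$ uniformly in $n$.

(c) The exponent $2/3$ is sharp. If $p^{2/3+\delta}\le k\le p^{1-\delta}$ and $\gamma\ge\gamma_0$ is fixed, then $(Cn_c-\log M)/\sqrt{n^*V}\to\infty$.

**Theorem 3 (very low signal-to-noise ratio).** Suppose $k=o(p)$, $\gamma\sqrt{L/8}\to\kappa\in[0,\infty)$, and $n=n^*\big(1+(t+o(1))\sqrt{2/L}\big)$ with $t$ fixed. There are i.i.d. standard normal variables $(g_i)_{i\in S}$ such that $H(S\cap S')=\max_{U\subseteq S}H(U)-o_P(1)$, where
$$H(U)=\frac1k\sum_{i\in U}(g_i+t)-\kappa\frac{|U|}k\Big(1-\frac{|U|}k\Big).$$
For fixed $k$, it follows that $m_n\to1-\mathbb E|\arg\max H|/k$.

If $k\to\infty$ and $t\neq0$, then $J/k\to q_\kappa(t)$ in probability and $m_n\to1-q_\kappa(t)$. Here $q_\kappa(t)$ is the unique solution of
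$$q=\Phi\big(t+\kappa(2q-1)\big),\qquad t\,(q-\tfrac12)>0.$$
If $\kappa\le\sqrt{\pi/2}$, this also holds at $t=0$ with $q_\kappa(0)=\frac12$, and $q_\kappa$ is continuous. If $\kappa>\sqrt{\pi/2}$, that is, if $\lim\gamma\sqrt L>2\sqrt\pi$, then $q_\kappa$ jumps at $0$.

For $k<\sqrt p$, define $n_{\rm HC}=(k+\sigma^2)\mu^2$, where $\mu>0$ and
$$\mu^2=\begin{cases}2(\sqrt{\log p}-\sqrt{\log k})^2,&k\le p^{1/4},\\ \log(p/k^2),&k>p^{1/4}.\end{cases}$$

**Theorem 4 (detection).** Let $k=o(p)$, let $\sigma>0$ be arbitrary, and fix $\eta\in(0,1)$.

(a) If $n\ge(1+\eta)n^*$, then $\mathrm{TV}(P,Q_\lambda)\to1$ for every $\lambda>0$.

(b) Let $k=o(\sqrt p)$ and $n_d=\min(n^*,n_{\rm HC})$. Then $\mathrm{TV}(P,Q)\to0$ if $n\le(1-\eta)n_d$, and $\mathrm{TV}(P,Q)\to1$ if $n\ge(1+\eta)n_d$.

(c) Let $k=\Omega(\sqrt p)$, $n\le(1-\eta)n^*$ and $nVk/p\to\tau\in[0,\infty]$. Weak detection holds if and only if $\tau>0$, and strong detection holds if and only if $\tau=\infty$. If $k/\sqrt p\to\infty$, then $\mathrm{TV}(P,Q)\to2\Phi(\sqrt\tau/2)-1$.

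The sufficiency of $\tau>0$ in (c) is from [1, Appendix C]. Part (b) shows that a lower bound on $\gamma$ is really needed in the detection statement of [1], although Theorem 1 removes it for recovery.

Two points are left open. Outside the range of Theorem 2(b), our formula (11) for $n_c$ is not in closed form. We also do not resolve the interior of the jump in Theorem 3.

**Methods.** We group candidate supports by their intersection with $S$, as in [6], and use fractional moments in the manner of Gallager [13]. The partition function is bounded below by the planting trick [14], which was used for all-or-nothing results in [15]. For Theorem 2 we stop adding observations just before the transition. There the log-likelihood ratio fluctuates much less than the log-likelihood of the true support, so the latter alone decides the outcome.

## 2. Likelihoods of subsets

Throughout, $K$ denotes an absolute constant that may change from line to line. Probabilities refer to the planted model unless marked otherwise. By symmetry we may fix $S$, and the rows of $(X,Y)$ are then i.i.d.

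Let $X_i$ be the $i$th column of $X$, and put $y=Y/\sqrt{k+\sigma^2}$ and $w=W/\sigma$. Then
$$y=\sqrt{V/k}\,\sum_{i\in S}X_i+\sqrt{1-V}\,w.$$
For $U\subseteq[p]$ with $|U|\le k$, put $v=V|U|/k$ and
$$\ell_U=(1-v)^{-n/2}\exp\Big(\frac{\|y\|^2}2-\frac{\|y-\sqrt{V/k}\sum_{i\in U}X_i\|^2}{2(1-v)}\Big).$$
The letter $T$ always denotes a $k$-set. Then $\ell_T$ is the likelihood ratio against $Q$ of the model with support $T$. With $Z=\sum_T\ell_T$, the posterior is $\pi(T)=\ell_T/Z$, and $\mathcal L=Z/M=dP/dQ$. In particular $\mathbb E[1/\mathcal L]=1$.

For $U\subseteq S$ of size $u=k-j$, put
$$Z_U=\sum_{T\cap S=U}\ell_T,\qquad M_U=\binom{p-u}{j},\qquad \Omega_U=M_U\ell_U.$$
Standard binomial estimates give
$$M_U/M\le e^{-uL},\qquad e^{jL}\le M_U\le(ek/j)^je^{jL}\le e^{jL+k}.\tag{1}$$
Finally, let
$$\psi(q)=-\tfrac12\log(1-Vq),\qquad \bar\psi(x)=C-\psi(1-x)=\tfrac12\log(1+\gamma x).$$
The function $\psi$ is convex and $\bar\psi$ is concave. Hence $\psi(q)\le qC$ and $\bar\psi(x)\ge xC$ on $[0,1]$.

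**Lemma 1.**

(a) Let $U\subseteq U'\subseteq S$ and $d=\psi(|U'|/k)-\psi(|U|/k)$. With independent standard normals $\xi_i,\xi_i'$,
$$\log(\ell_{U'}/\ell_U)\overset{d}{=}nd+\sqrt{1-e^{-2d}}\,\sum_{i\le n}\xi_i\xi_i'.$$
Hence $\mathbb E(\ell_{U'}/\ell_U)^\theta\le e^{(\theta+\theta^2)nd}$ for $|\theta|\le1$, with equality at $\theta=1$.

(b) $\mathbb E[\ell_T\mid (X_i)_{i\in S},y]=\ell_{S\cap T}$. Hence $\mathbb E\ell_T=(1-V|S\cap T|/k)^{-n}$.

(c) For $U\subseteq S$, we have $\mathbb E[Z_U/\Omega_U]\le1$ and $\mathbb E[\Omega_U/Z]\le1$.

*Proof.* (a) One row contributes $d+(A^2-B^2)/2$, where $A$ and $B$ are the standardized residuals of $y$ given the columns in $U$ and in $U'$. Their correlation is $e^{-d}$, so $A-B$ and $A+B$ are independent with variances $2\mp2e^{-d}$. For the moment bound, use $\mathbb Ee^{z\xi\xi'}=(1-z^2)^{-1/2}$ and $-\log(1-\theta^2v)\le-\theta^2\log(1-v)$.

(b) The columns outside $S$ are independent of the conditioning. Integrating them out is a Gaussian convolution, which gives $\ell_{S\cap T}$. Then apply (a) with $\ell_\emptyset=1$.

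(c) The first bound follows from (b). For the second, let $Z_U^+=\sum_{T\supseteq U}\ell_T\le Z$. The expectation $\mathbb E[\Omega_U/Z_U^+]=\mathbb E_Q[\ell_S\Omega_U/Z_U^+]$ is the same for all $M_U$ choices of $S\supseteq U$. Its average over them is $\mathbb E_Q\ell_U=1$. ∎

Let $\mathcal L_u=M^{-1}\sum_{|T\cap S|=u}\ell_T$, and set
$$a_u=\mathbb E\min(1,\mathcal L_u),\qquad b_j=\mathbb E\min(1,\mathcal L_{k-j}/\mathcal L_k).$$

**Lemma 2.** For every $I\subseteq\{0,\dots,k\}$,
$$\mathbb P(J\in I)\le\min\Big\{2\Big(\sum_{u\in I}a_u\Big)^{1/2},\ \sum_{u\in I}b_{k-u}\Big\}.\tag{2}$$
For $\theta\in(0,1]$ and $1\le u,j\le k$,
$$a_u\le\binom ku e^{-\theta uL+(\theta+\theta^2)n\psi(u/k)},\qquad b_j\le\Big(\frac{ek}j\Big)^{2j}e^{\theta jL-(\theta-\theta^2)n\bar\psi(j/k)}.\tag{3}$$
For $\varepsilon\in(0,1)$ and $\nu=nV/((1-\varepsilon)k)$,
$$\mathbb E\sum_{u\le\varepsilon k}\mathcal L_u\le\exp\big(\nu e^\nu k^2/p\big).\tag{4}$$

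*Proof.* We have $\mathbb P(J\in I)=\mathbb E\sum_{u\in I}\mathcal L_u/\mathcal L$. Since $\mathbb P(\mathcal L<z)\le z$, this is at most $z+z^{-1}\sum_Ia_u$ for $z\in(0,1]$. Optimizing $z$ gives the first bound in (2). The second follows from $\mathcal L\ge\mathcal L_k$.

For (3), use $\min(1,\sum x_U)\le\sum x_U^\theta$. Conditional Jensen and Lemma 1(b) give
$$\mathbb E(Z_U/M)^\theta\le(M_U/M)^\theta\,\mathbb E\ell_U^\theta,\qquad \mathbb E(Z_U/\ell_S)^\theta\le M_U^\theta\,\mathbb E(\ell_S/\ell_U)^{-\theta}.$$
Apply (1) and Lemma 1(a), and sum over $U$.

For (4), let $J_0$ be the overlap of $S$ with an independent uniform $k$-set. For $q\le\varepsilon$ we have $2\psi(q)\le Vq/(1-\varepsilon)$. By Lemma 1(b), the left side of (4) is therefore at most
$$\mathbb Ee^{\nu J_0}=\sum_i(e^\nu-1)^i\,\mathbb E\binom{J_0}i\le\sum_i(e^\nu-1)^i\binom ki\Big(\frac kp\Big)^i\le e^{(e^\nu-1)k^2/p}.$$
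Finally, $e^\nu-1\le\nu e^\nu$. ∎

Let $\eta\in(0,1]$. Taking $\theta=\eta/2$ and $\theta=\eta/4$ respectively in (3) gives
$$n\psi(u/k)\le(1-\eta)uL\ \Longrightarrow\ a_u\le\big[(ek/u)\,e^{-\eta^2L/4}\big]^u,\tag{5}$$
$$n\bar\psi(j/k)\ge(1+\eta)jL\ \Longrightarrow\ b_j\le\big[(ek/j)^2e^{-\eta^2L/8}\big]^j.\tag{6}$$

**Proof of Theorem 1.** Put $\rho=e^{-\eta^2L/32}$. We may assume $\rho\le1/15$.

If $n\le(1-\eta)n^*$, then (5) applies to every $u\ge1$, because $\psi(q)\le qC$. So $a_u\le(e\rho^7)^u$ for $u\ge\rho k$. By (2), $\mathbb P(J\ge\rho k)\le2\sqrt{2e\rho^7}\le\rho$. Thus $1-m_n\le2\rho$.

If $n\ge(1+\eta)n^*$, then (6) applies to every $j\ge1$. So $b_j\le(e^2\rho^2)^j$ for $j\ge\rho k$. By (2), $\mathbb P(k-J\ge\rho k)\le2e^2\rho^2\le\rho$. Thus $m_n\le2\rho$. ∎

## 3. Proof of Theorem 2

Put $s=\sqrt{n^*V}$. The hypotheses imply
$$V^2L\to\infty,\qquad s^2\ge\frac{V^2kL}{1+C}\to\infty.\tag{7}$$
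For the second limit, treat $C\le1$ and $C>1$ separately. We realize all sample sizes on one infinite sequence of rows.

### 3.1 Intermediate overlaps do not occur

Call $T$ *far* if $|S\cap T|\le\varepsilon k$, *near* if $|S\setminus T|\le\varepsilon k/(1+\gamma)$, and *intermediate* otherwise.

**Lemma 3.** There is a sequence $\varepsilon\to0$ with $\varepsilon\ge1/s$ such that, for large $p$,
$$\sup_n\mathbb P(S'\text{ is intermediate})+\sup_{n\le n^*/2}\mathbb P(S'\text{ is not far})\le\varepsilon^3e^{-4C}.$$

*Proof.* By a diagonal argument, it suffices to show that the left side is $o(e^{-4C})$ for each fixed $\varepsilon\le1/100$. For the second supremum this follows from (2), (7), and (5) with $\eta=1/2$.

For the first supremum, expand in powers of $V$:
$$C-2\psi(\tfrac12)=\sum_{i\ge2}\big(\tfrac12-2^{-i}\big)\frac{V^i}i\ge\frac V8\sum_{i\ge1}\frac{V^i}i=\frac{VC}4.$$
By convexity, $\psi(q)\le(1-V/4)qC$ and $\bar\psi(q)\ge(1+V/4)qC$ for $q\le1/2$.

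Take $\eta=V/10$. If $|n/n^*-1|\le\eta$, it follows that (5) applies for $u\le k/2$ and (6) applies for $j\le k/2$. For any other $n$, one of (5) and (6) applies throughout. Since $V^2L\to\infty$, for large $p$ each $u=k-j\in[\varepsilon k,(1-\varepsilon)k]$ satisfies $a_u\le e^{-uV^2L/1000}$ or $b_j\le e^{-jV^2L/1000}$. By (2) and (7),
$$\sup_n\mathbb P\big(\varepsilon k\le J\le(1-\varepsilon)k\big)\le Ke^{-\varepsilon V^2kL/2000}=o(e^{-4C}).\tag{8}$$

It remains to treat $n>n^*/2$ and $\varepsilon/(1+\gamma)<x<\varepsilon$, where $x=j/k$. If $\gamma\le10^4$, apply (8) with $\varepsilon/(1+10^4)$ in place of $\varepsilon$.

Otherwise put $D=\min(1/x,\sqrt\gamma)$. By concavity,
$$\bar\psi(x)/x\ge D\bar\psi(1/D)\ge D\bar\psi(\gamma^{-1/2})\ge DC/2.$$
So (3) with $\theta=1/2$ gives, for every $1\le j\le k$,
$$b_j\le\exp\big\{j\,[\,2+2\log(1/x)+L/2-LD/16\,]\big\}.\tag{9}$$
In the remaining range, $D\ge100$ and $1/x\le2D^2/\varepsilon$. The bracket is thus at most $-LD/32$ for large $p$. Since $jD=\min(k,j\sqrt\gamma)$, these $b_j$ sum to at most $ke^{-kL/32}+2e^{-L\sqrt\gamma/32}$. This is $o(e^{-4C})$, because $L$, $kL/C$ and $L\sqrt\gamma/C$ all diverge. ∎

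### 3.2 Two variance bounds

Fix this sequence $\varepsilon$. Let $\mathcal L_{\rm near}$ and $\mathcal L_{\rm far}$ be the contributions of near and far sets to $\mathcal L$. With $n$ rows, define
$$F_n=\log\mathcal L,\qquad N_n=\log\mathcal L_{\rm near},\qquad G_n=\log(\mathcal L_{\rm near}/\mathcal L_k).$$
By Lemma 1(a),
$$N_n=nC-\log M+\sqrt{nV}\,\zeta_n+G_n,\qquad \zeta_n\overset d=n^{-1/2}\sum_{i\le n}\xi_i\xi_i'.\tag{10}$$
Both $F_n$ and $G_n$ are symmetric functions of i.i.d. rows. The Efron–Stein inequality [16, Theorem 3.1] therefore gives $\operatorname{Var}F_n\le n\,\mathbb E(F_n-F_{n-1})^2$, and likewise for $G_n$.

**Lemma 4.** For all $n$, $|\mathbb EG_{n+1}-\mathbb EG_n|\le\varepsilon V$ and $\operatorname{Var}G_n\le K\varepsilon nV$.

*Proof.* Let $\langle\cdot\rangle$ average over $T$ under the posterior from $n$ rows, conditioned on $T$ being near. Then
$$G_{n+1}-G_n=\log\langle e^{\Delta_T}\rangle,\qquad \Delta_T=-w_{n+1}h_T-h_T^2/2,$$
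where $h_T=\sigma^{-1}\sum_iX_{n+1,i}(\mathbf 1_S-\mathbf 1_T)_i$. This is a centered Gaussian, independent of $w_{n+1}$, with variance $2|S\setminus T|/\sigma^2\le2\varepsilon V$. Hence
$$\mathbb E\Delta_T\ge-\varepsilon V,\quad \mathbb E\Delta_T^2\le K\varepsilon V,\quad \mathbb Ee^{\Delta_T}=1,\quad \mathbb E(e^{\Delta_T}-1)^2=\mathbb Ee^{h_T^2}-1\le K\varepsilon V.$$
Both claims follow from $\langle\Delta_T\rangle\le\log\langle e^{\Delta_T}\rangle\le\langle e^{\Delta_T}-1\rangle$. ∎

Let $\mathcal B_n$ be the event that, with $n$ rows, the sets that are not far have posterior mass greater than $\varepsilon e^{-2C}$.

**Lemma 5.** $\operatorname{Var}F_{n+1}\le K(n+1)\big(\varepsilon V+C^2V^{-1}\,\mathbb P(\mathcal B_n)\big)$.

*Proof.* Let $r=e^{F_{n+1}-F_n}$. Changing measure to $Q$ shows that $\mathbb E[1/r]=1$. Let $\mathbb E'$ denote expectation given $S$ and the first $n$ rows, and let $\pi$ be the posterior from those rows. By Lemma 1(b),
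$$\mathbb E'r=\sum_T\frac{\pi(T)}{1-V|S\cap T|/k}.$$
This is always at most $1+\gamma=e^{2C}$. Off $\mathcal B_n$ it is at most $1+2\varepsilon V+\gamma\varepsilon e^{-2C}=1+3\varepsilon V$.

We use the inequality $\log^2r\le r+1/r-2$. If $C\le1$, it gives $\mathbb E\log^2r\le3\varepsilon V+\gamma\,\mathbb P(\mathcal B_n)$, and in this case $\gamma\le KC^2/V$.

If $C>1$, use that inequality off $\mathcal B_n$, and use $\log^2r\le(\log r)_+^2+1/r$ on $\mathcal B_n$. Since $\mathbb E[1/r]=1$,
$$\mathbb E\log^2r\le3\varepsilon V+\mathbb P(\mathcal B_n)+\mathbb E[(\log r)_+^2;\mathcal B_n].$$
By Markov's inequality, the conditional probability that $\log r>2C+z$ is at most $e^{-z}$. So $\mathbb E'(\log r)_+^2\le KC^2$. Efron–Stein finishes the proof. ∎

### 3.3 Stopping before the transition

Put $\omega=\varepsilon V^2/C^2$. Since $V=2e^{-C}\sinh C$, we have $4\varepsilon e^{-2C}\le\omega\le4\varepsilon$. Define the deterministic integer
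$$n_0=\min\{n:\mathbb P(\mathcal B_n)>\omega\}.$$
Lemma 3 and Markov's inequality give $n_0>n^*/2$. For $n<n_0$ we have $m_n\ge1-6\varepsilon$, so Theorem 1 gives $n_0\le(1+o(1))n^*$. Lemma 5, applied with $n=n_0-1$, gives $\operatorname{Var}F_{n_0}\le K\varepsilon s^2$.

Put $f=\mathbb EF_{n_0}$ and define
$$n_c=\frac{\log M+f-\mathbb EG_{n_0}}{C}.\tag{11}$$
The log posterior mass of the near sets at time $n_0$ is $N_{n_0}-F_{n_0}$. By (10) and Lemma 4, it has mean $C(n_0-n_c)$ and variance at most $Ks^2$, and
$$N_{n_0}-F_{n_0}=C(n_0-n_c)+\sqrt{n_0V}\,\zeta_{n_0}+o_P(s).$$
The left side is never positive, while $\zeta_{n_0}$ is asymptotically standard normal. Therefore
$$C(n_c-n_0)/s\to\infty.\tag{12}$$

Next we bound $n_c-n_0$ from above. By Lemma 3, the intermediate sets have mass above $\varepsilon e^{-2C}/2$ with probability at most $2\varepsilon^2e^{-2C}\le\omega/2$. Since $\mathbb P(\mathcal B_{n_0})>\omega$,
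$$\mathbb P\big(N_{n_0}-F_{n_0}\ge\log(\varepsilon/2)-2C\big)\ge\omega/2.$$
Chebyshev's inequality gives $C(n_c-n_0)\le2C+\log(2/\varepsilon)+Ks/\sqrt\omega$. Hence $n_c-n_0\le Ks/(V\sqrt\varepsilon)$.

Let $n_1=\lceil n_c+s/(V\sqrt\varepsilon)\rceil$. Using $V\le2C$, $s/V=n^*/s$ and $\varepsilon\ge1/s$, we obtain
$$C(n_1-n_c)/s\to\infty,\qquad \varepsilon V(n_1-n_0)=o(s),\qquad n_1-n_0=o(n^*).\tag{13}$$

### 3.4 Proof of (a)

Take any sequence $n\in[n_0,n_1]$ and put $\Lambda=C(n-n_c)+\sqrt{nV}\,\zeta_n$. We claim that
$$N_n=f+\Lambda+o_P(s),\qquad F_n\ge f-o_P(s),\qquad \log\mathcal L_{\rm far}\le f+o_P(s).\tag{14}$$

The first relation follows from (10), Lemma 4 and (13). The second follows from $\mathbb Ee^{F_{n_0}-F_n}=1$ and $F_{n_0}=f+o_P(s)$. For the third, condition on the first $n_0$ rows. By Lemma 1(b), the conditional mean of $\mathcal L_{\rm far}$ is at most
$$e^{F_{n_0}}(1-\varepsilon V)^{-(n-n_0)}=e^{F_{n_0}+o(s)},$$
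and Markov's inequality applies.

Choose $\varepsilon'\to0$ so slowly that $\varepsilon's\to\infty$ and the errors in (14) are at most $\varepsilon's$ with high probability. By the central limit theorem, $|\Lambda|>3\varepsilon's$ with high probability. On these events there are two cases.

- If $\Lambda<0$, the near sets have posterior mass $e^{N_n-F_n}\le e^{-\varepsilon's}$.
- If $\Lambda>0$, the far sets have posterior mass at most $\mathcal L_{\rm far}e^{-N_n}\le e^{-\varepsilon's}$.

Together with Lemma 3, this gives $J/k=\mathbf 1\{\Lambda>0\}+o_P(1)$. Therefore
$$m_n=\Phi\big(C(n_c-n)/\sqrt{nV}\big)+o(1).$$

By (12) and (13), $m_{n_0}\to1$ and $m_{n_1}\to0$. Theorem 1 and $n_1-n_0=o(n^*)$ now show that $n_0$, $n_c$ and $n_1$ are all $(1+o(1))n^*$. So $\sqrt{nV}$ may be replaced by $s$. Monotonicity extends the formula to all $n$ outside $[n_0,n_1]$. The second assertion of (a) follows from Lemma 3. ∎

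### 3.5 Proof of (b) and (c)

In both cases $\log k\le L/\delta$. If $\gamma_0(\delta)$ is large, (9) gives $b_j\le e^{-jL}$ for $1\le j\le\varepsilon k$, $n>n^*/2$ and large $p$. Thus $G_n=o_P(1)$ for $n\ge n_0$. By the variance bound in Lemma 4, $\mathbb EG_{n_0}=o(s)$. Hence
$$Cn_c=\log M+f+o(s).$$

(b) Apply (4) at $n=n_0$. Here $\nu\le2s^2/k\le2L/C$, so
$$\log\mathbb E\mathcal L_{\rm far}\le2s^2(k/p)^{1-2/C}.$$
Enlarge $\gamma_0$ so that $C\ge2/\delta$. Since $s^2\le2kL$ and $k^{3/2}/p\le p^{-3\delta/2}$, the right side is $o(s)$. At time $n_0$ the far sets have posterior mass $1-o_P(1)$, so $F_{n_0}\le o_P(s)$. Also $f\ge0$, because $f$ is a relative entropy. As $F_{n_0}=f+o_P(s)$, we get $f=o(s)$. So $n_c$ may be replaced by $C^{-1}\log M$.

For $n\in[n_0,n_1]$, the bound $G_n=o_P(1)$ gives $\pi(S)=\mathbf 1\{\Lambda>0\}+o_P(1)$. The optimal probability of exact recovery is $\mathbb E\max_T\pi(T)$. For each $z\in(0,1)$,
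$$\mathbb E\pi(S)=\mathbb E\sum_T\pi(T)^2\le\mathbb E\max_T\pi(T)\le z+\mathbb E\sum_T\pi(T)\mathbf 1\{\pi(T)>z\}=z+\mathbb P(\pi(S)>z).$$
So the optimal probability is $\mathbb P(\Lambda>0)+o(1)=1-m_n+o(1)$. Monotonicity again covers the other $n$.

(c) Let $\mathbf 1$ be the all-ones vector. The rows of $(X\mathbf 1/\sqrt p,\,y)$ are i.i.d. standard Gaussian pairs, with correlation $\sqrt{Vk/p}$ under $P$ and $0$ under $Q$. By data processing,
$$f\ge-\frac{n_0}2\log(1-Vk/p)\ge(1-o(1))\frac{s^2k}{2p}.$$
For fixed $\gamma$ we have $s\ge\sqrt k$ eventually. Hence $f/s\to\infty$. ∎

## 4. Proof of Theorem 3

**Reduction to maximizing $\Omega_U$.** Let $\Gamma=2^kL$. By Lemma 1(c) and a union bound, with probability at least $1-2/L$ all $U\subseteq S$ satisfy $Z_U\le\Gamma\Omega_U$ and $\Omega_U\le\Gamma Z$. On this event, the sets $T$ with $\Omega_{S\cap T}\le\Gamma^{-3}\max_U\Omega_U$ have posterior mass at most $2^k/\Gamma=1/L$. Since $\log\Gamma=o(k\sqrt L)$, the first assertion will follow from
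$$\max_{U\subseteq S}\big|\log\Omega_U-kL-k\sqrt{2L}\,H(U)\big|=o_P(k\sqrt L).\tag{15}$$

**The mean.** Put $q=|U|/k$. We have $V=O(L^{-1/2})$ and $\psi(q)/C=q-\frac V2q(1-q)+O(V^2)$. By (1) and Lemma 1(a), uniformly in $U$,
$$\mathbb E\log\Omega_U=(1-q)kL+O(k)+n\psi(q)=kL+k\sqrt{2L}\,\big[tq-\kappa q(1-q)+o(1)\big].$$

**The fluctuation.** Consider one row and put $v=Vq$. Write
$$y=\sqrt v\,A+\sqrt{1-v}\,B,\qquad \sqrt{1-v}\,B=\sqrt{V-v}\,A'+\sqrt{1-V}\,w,$$
where $A$ and $A'$ are the standardized sums of the entries indexed by $U$ and by $S\setminus U$. The centered contribution of this row to $\log\ell_U$ is
$$\frac{y^2-B^2}2=\sqrt v\,Aw+\Big[\frac v2(A^2-B^2)+\sqrt{v(V-v)}\,AA'+\sqrt v\,\big(\sqrt{1-V}-1\big)Aw\Big].$$
The bracket is centered and has subexponential norm at most $KV$. By Bernstein's inequality, its sum over the rows exceeds $KV(\sqrt{nz}+z)$ in absolute value with probability at most $2e^{-z}$. The maximum over all $2^k$ sets $U$ is therefore $O_P(V\sqrt{nk}+Vk)$. This is $o_P(k\sqrt L)$, because $nV\sim2kL$ and $V\to0$.

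The variables $g_i=\langle X_i,w\rangle/\|w\|$, $i\in S$, are i.i.d. standard normal. The terms $\sqrt v\,Aw$ sum over the rows to
$$\sqrt{V/k}\,\|w\|\sum_{i\in U}g_i=(1+o_P(1))\sqrt{2L}\sum_{i\in U}g_i.$$
Since $\sum_{i\in S}|g_i|=O_P(k)$, this proves (15).

**The limits.** For fixed $k$, the law of $H$ does not depend on $p$, and its maximizer is almost surely unique. This gives the stated limit.

For $k\to\infty$, the empirical quantile function of the $g_i$ converges to $\Phi^{-1}$ in $L^1(0,1)$, in probability. So, uniformly in $q\in\{0,\frac1k,\dots,1\}$,
$$\max_{|U|=qk}H(U)=\mathcal E(q)+o_P(1),\qquad \mathcal E(q)=\phi(\Phi^{-1}(q))+tq-\kappa q(1-q).$$
Hence $J/k$ converges to the maximizer of $\mathcal E$ whenever that maximizer is unique.

We have $\mathcal E'(q)=t+\kappa(2q-1)-\Phi^{-1}(q)$. For $t>0$, comparing $q$ with $1-q$ shows that all maximizers lie in $[\frac12,1]$. On $[\frac12,1)$ the derivative is strictly concave, starts positive and tends to $-\infty$. So it has exactly one zero there. The case $t<0$ is symmetric.

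Finally, $(\Phi^{-1})'$ has its unique minimum $\sqrt{2\pi}$ at $\frac12$. If $2\kappa\le\sqrt{2\pi}$, then $\mathcal E$ is strictly concave, so its maximizer is unique and continuous in $t$. If $2\kappa>\sqrt{2\pi}$, then $\frac12$ is a strict local minimum of $\mathcal E$ at $t=0$. Hence $q_\kappa(0-)<\frac12<q_\kappa(0+)$. ∎

## 5. Proof of Theorem 4

We use the identity $\mathrm{TV}(P,Q)=\mathbb E(1-1/\mathcal L)_+$ and the following comparison.

**Lemma 6.** Let $P'$ have density $R$ with respect to $Q$, where $\mathbb ER=\mathbb E_QR^2$ and $\mathbb ER^2=O(1)$. Suppose $\mathcal L'\ge0$ and $\mathcal L=\mathcal L'+o_P(1)$. Then
$$\mathrm{TV}(P,P')^2\le\mathbb E\mathcal L'-\mathbb ER+o(1).$$

*Proof.* Choose events $\mathcal A$ of probability $1-o(1)$ on which $\mathcal L\le\mathcal L'+o(1)$. By Cauchy–Schwarz and $\mathbb E[1/\mathcal L]=1$,
$$\mathrm{TV}(P,P')=\mathbb E(1-R/\mathcal L)_+\le o(1)+\mathbb E\big[(\mathcal L-R)^2/\mathcal L;\,\mathcal A\big]^{1/2}.$$
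The last expectation is at most $\mathbb E\mathcal L'+o(1)-2\mathbb E[R;\mathcal A]+\mathbb E_QR^2$. The bound on $\mathbb ER^2$ gives $\mathbb E[R;\mathcal A]=\mathbb ER-o(1)$. ∎

If $n\le(1-\eta)n^*$, then (5) shows that for every fixed $\varepsilon\in(0,1)$,
$$\mathcal L=\sum_{u\le\varepsilon k}\mathcal L_u+o_P(1).\tag{16}$$

**Proof of (a).** Under $P$, Lemma 1(a) gives
$$\log\mathcal L\ge\log\ell_S-\log M\ge nC-O_P(\sqrt{nC})-kL-k,$$
which tends to infinity in probability. Under $Q_\lambda$, integrating over $X$ gives $\mathbb E_{Q_\lambda}[\mathcal L\mid Y]=1$, so $\mathcal L$ is tight. Comparing $\mathcal L$ with a slowly diverging threshold gives strong detection.

**Proof of (b).** Put $\theta=\sqrt{2\log k}/\mu$ if $k\le p^{1/4}$, and $\theta=1$ otherwise. Then $\theta\le1$ and $\mu\to\infty$. Direct substitution gives
$$h:=\tfrac12\theta(1+\theta)\mu^2=\theta L-\log k,\qquad B:=ke^{-\theta^2\mu^2/2}=\big(pe^{-(1+\theta)^2\mu^2/2}\big)^{1/2}\ge1.$$
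In the two cases $h$ equals $\sqrt{\log k\log p}$ and $\log(p/k^2)$. So $h\to\infty$ when $k\ge2$.

*Impossibility.* Let $n\le(1-\eta)n_d$ and $\varepsilon=\eta/2$. For $1\le u\le\varepsilon k$, a range that is empty if $k=1$,
$$n\psi(u/k)\le\frac{nVu}{2k(1-\varepsilon)}\le(1-\varepsilon)\frac{u\mu^2}2.$$
By (3), $a_u\le e^{-\varepsilon hu}$. With (16), this gives $\mathcal L=\mathcal L_0+o_P(1)$. Since $\mathbb E\mathcal L_0\le1$, Lemma 6 with $R=1$ gives $\mathrm{TV}(P,Q)\to0$.

*Achievability.* By (a), we may assume $n\ge(1+\eta)n_{\rm HC}$. Pass to a subsequence along which $\log k/\log p$ converges. If the limit is $0$, then $\mu^2\sim2L$ and $n_{\rm HC}\ge(1-o(1))n^*$, so (a) applies. Otherwise there is a constant $c>0$ with $\theta\ge2c$ and $1+2c\le\sqrt{1+\eta}$.

As in [9, 11], we count the indices $i$ for which $z_i=\langle X_i,y\rangle/\|y\|$ exceeds $(1+\theta)\mu$. Under $Q$ the $z_i$ are i.i.d. standard normal, so the count has standard deviation at most $B$.

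Under $P$, given $y$, the vector $(z_i)_{i\in S}$ is Gaussian with means $\|y\|\sqrt{V/k}$ and covariance $I-(V/k)\mathbf 1\mathbf 1^\top$. The other $z_i$ are independent standard normals. So, with i.i.d. standard normal $g_i$, we can write
$$z_i=g_i+\mathbf 1\{i\in S\}\Big(\|y\|\sqrt{V/k}-\big(1-\sqrt{1-V}\big)\frac1k\sum_{l\in S}g_l\Big).$$
With high probability the shift in parentheses is at least $(1+c)\mu$. The count for $(z_i)$ then exceeds the count for $(g_i)$, which has the null law, by at least
$$\#\{i\in S:(\theta-c)\mu<g_i\le(1+\theta)\mu\}.$$
This variable is binomial with mean at least $k\,\phi((\theta-c)\mu+1)$, and the ratio of that mean to $B$ diverges. Since $B\ge1$, Chebyshev's inequality gives strong detection.

**Proof of (c).** Let $R$ be the likelihood ratio of the statistic $(X\mathbf 1/\sqrt p,\,y)$, and let $dP'=R\,dQ$. Put $v=Vk/p$, so that $v\to0$. As in Lemma 1(a), under $P$,
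$$\log R\overset d=-\frac n2\log(1-v)+\sqrt v\sum_{i\le n}\xi_i\xi_i'.$$
This converges in law to $N(\tau/2,\tau)$ if $\tau<\infty$, and to $+\infty$ in probability otherwise. By data processing,
$$\mathrm{TV}(P,Q)\ge\mathrm{TV}(P',Q)=\mathbb E(1-1/R)_+\to2\Phi(\sqrt\tau/2)-1.$$
This proves both sufficiency statements.

Now let $\tau<\infty$. Fix $\varepsilon\in(0,1)$ and put $\mathcal L'=\sum_{u\le\varepsilon k}\mathcal L_u$. By (4),
$$\mathbb E\mathcal L'\le\exp\Big(\frac{\tau+o(1)}{1-\varepsilon}\,e^\nu\Big),\qquad \nu=\frac{(\tau+o(1))\,p}{(1-\varepsilon)k^2}=O(1).$$
By (16), $\mathcal L$ is tight under $P$, so strong detection fails. If $\tau=0$, Lemma 6 with the constant density $1$ gives $\mathrm{TV}(P,Q)\to0$.

If $k/\sqrt p\to\infty$, then $\nu\to0$. Also
$$\mathbb ER=\mathbb E_QR^2=(1-v)^{-n}\to e^\tau,\qquad \mathbb ER^2=(1-v)^{-n}(1-4v)^{-n/2}=O(1).$$
Lemma 6 gives $\limsup\mathrm{TV}(P,P')^2\le e^{\tau/(1-\varepsilon)}-e^\tau$. Letting $\varepsilon\downarrow0$ shows that $\mathrm{TV}(P,P')\to0$, which gives the stated limit. ∎
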